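\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nohead]{geometry}
\usepackage{setspace}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\co}{co}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof that better monitoring expands\\ the limit equilibrium payoff set in stochastic games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\singlespacing

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Kim and Obara: in stochastic games with imperfect public monitoring, the limit set of perfect public equilibrium (PPE) payoffs is monotone in the weighted garbling order. The original proof rests on the limit characterization of H\"orner, Sugaya, Takahashi, and Vieille, which we do not use. We show instead that a Minkowski sum of convexified equilibrium payoff sets under the worse monitoring structure, taken over states, is self-generating under the better one when players are more patient. The same construction proves that the limits exist, and it gives an explicit bound on the patience required.
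\end{abstract}

\noindent\textbf{Keywords:} Imperfect monitoring, Minkowski sum, perfect public equilibrium, self-generation, stochastic games, weighted garbling

\medskip
\noindent\textbf{JEL Classification Numbers:} C72, C73

\onehalfspacing

\section{Introduction}
\label{sec:1}

This paper revisits the question of whether patient players in a stochastic game can sustain more payoffs when they monitor each other better. \citet[Theorem 2]{KO2025} show that they can. If a monitoring structure $\Pi$ is a \emph{weighted garbling} of $\Pi'$ and a full-dimensionality condition holds, then the set of PPE payoffs available from every initial state is, in the limit, weakly larger under $\Pi'$. We give a simpler proof of this theorem under the same hypotheses.

The difficulty is that the next state is both a signal and a constraint. Players who observe the next state $t'$ and a signal $y'$ under $\Pi'$ can simulate an outcome $(t,y)$ of $\Pi$. But the continuation payoff attached to $(t,y)$ is an equilibrium payoff at $t$, and the game has moved to $t'$. Kim and Obara get around this by leaving the game. They compare, direction by direction, the optimization problems of \citet[henceforth HSTV]{HSTV2011}, and then invoke HSTV's theorem that these problems determine the limit payoff set. Most of the work lies in that theorem, whose proof builds equilibria out of long blocks of periods and estimates discounted sums along paths of states.

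Our proof stays in the game and works one period at a time. Let $C_s$ be the convex hull of the total PPE payoffs at state $s$ under $\Pi$, for one fixed discount factor. We show that the sets
\[
W_s=C_s+M\sum_{t\in S}C_t
\]
are self-generating under $\Pi'$ at higher discount factors, where $M$ is an explicit constant. The second term is a \emph{reserve} with one account for every state. A reward or punishment attached to a simulated outcome $(t,y)$ is booked to account $t$, whichever state actually occurs, so it never has to be delivered at the wrong state. The reserve also absorbs the garbling weights and makes public randomization unnecessary.

Applied with $\Pi'=\Pi$, this construction also shows that the limit payoff sets exist. HSTV's problems appear only because the full-dimensionality hypothesis is phrased in terms of them, and we extract what we need from that hypothesis in one lemma. There is no comparison of scores, no upper bound on equilibrium payoffs, and no block strategy. Beyond elementary facts about convex and compact sets, we use only the self-generation principle, whose proof is recalled in the Appendix.

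\vspace{5mm}
\textbf{Related Literature}
\vspace{3mm}

The closest work is \citet{KO2025}, to which the theorem and the notion of weighted garbling are due; \citet{KO2026} study the order for general experiments. We borrow from their proof the device of subtracting a term that depends only on the next state, garbling the remainder, and adding the term back. They choose this term by maximizing in a given direction, whereas we read it off the reserve. Garbling of continuation payoffs goes back to \citet{Kandori1992}, and \citet{Kim2019} shows that the resulting monotonicity at a fixed discount factor can fail in stochastic games.

Self-generation is due to \citet{APS1990}, who also use convexity to pass to higher discount factors. That $V+M\co V$ is convex for $V\subseteq\R^N$ and $M\ge N$ is a result of \citet{Schneider1975}. \citet{Sorin1986} and \citet{FM1991} use related arguments to do without public randomization. The existence of the limits is due to HSTV, who extend \citet{FL1994}. Our Lemma \ref{lem:robust}(ii) shares a compactness step with their proof. It also uses the classical passage from a cycle condition to a potential, as in \citet{Rochet1987}, and the curvature of a ball, as in \citet{FLM1994}.

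Section \ref{sec:2} sets up the model and Section \ref{sec:3} recalls weighted garbling. Section \ref{sec:4} contains the theorem and its proof, and Section \ref{sec:5} concludes.

\section{Model}
\label{sec:2}

There are $N$ players, a finite set $S$ of publicly observed states, and a finite set $A=\prod_iA_i$ of action profiles. If $a\in A$ is played at $s\in S$, the payoff vector is $u(a,s)\in\R^N$ and the next state $t$ is drawn from $q(\cdot|s,a)$. A \emph{monitoring structure} $\Pi=(Y,f)$ specifies a finite set $Y$ of public signals and their distribution $f(\cdot|t,s,a)$. We write $p(t,y|s,a)=f(y|t,s,a)q(t|s,a)$, and define $p'$ in the same way for $\Pi'=(Y',f')$. Both $p$ and $p'$ have marginal $q$ on the next state.

Players maximize average discounted payoffs with a common discount factor $\delta\in(0,1)$. They may mix, but they have no public randomization device. A \emph{perfect public equilibrium} is a profile of strategies that depend only on the history of states and public signals, and that form a Nash equilibrium after every such history. Let $E^\delta(s;\Pi)$ be the set of PPE payoffs from initial state $s$, and let
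\[
F^\delta(\Pi)=\bigcap_{s\in S}E^\delta(s;\Pi).
\]

Sums of sets are Minkowski sums, $\co$ denotes the convex hull, $|\cdot|$ is the Euclidean norm, and limits of sets are in Hausdorff distance. We often use that $bC+b'C=(b+b')C$ for convex $C$ and $b,b'\ge0$.

\section{Comparison of Monitoring Structures}
\label{sec:3}

\begin{defn}[\citealp{KO2025}]
$\Pi$ is a \emph{weighted garbling} of $\Pi'$ if there are weights $\gamma_s^{t',y'}\ge0$ and distributions $\phi_s(\cdot,\cdot|t',y')\in\Delta(S\times Y)$ such that $m_s(t,y|t',y'):=\gamma_s^{t',y'}\phi_s(t,y|t',y')$ satisfies
\begin{equation}
\label{eq:WG}
p(t,y|s,a)=\sum_{t',y'}m_s(t,y|t',y')\,p'(t',y'|s,a)\qquad\text{for all }s,a,t,y.
\end{equation}
\end{defn}

Let $\overline\gamma$ be the largest weight. Blackwell garbling is the case of unit weights. In particular, every monitoring structure is a weighted garbling of itself.

\section{Monotonicity of the Limit PPE Payoff Set}
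\label{sec:4}

\subsection{Self-Generation and Full Dimensionality}

It is convenient to use total payoffs, that is, average payoffs divided by $1-\delta$. We say that $x:S\times Y\to\R^N$ \emph{enforces} $w\in\R^N$ at $s$ under $\Pi$ if $w$ is the payoff of a possibly mixed Nash equilibrium of the one-shot game
\[
a\mapsto u(a,s)+\sum_{t,y}p(t,y|s,a)\,x(t,y).
\]
If the expectation of $x$ is shifted by the same vector for every $a$, then $w$ is shifted by that vector. A family $(W_s)_{s\in S}$ of bounded subsets of $\R^N$ is \emph{$\delta$-self-generating} if, for each $s$, every point of $W_s$ is enforced at $s$ by some $x$ with $x(t,y)\in\delta W_t$ for all $(t,y)$.

\begin{lem}[\citealp{APS1990}]
\label{lem:APS}
If $(W_s)_s$ is $\delta$-self-generating under $\Pi$, then $(1-\delta)W_s\subseteq E^\delta(s;\Pi)$ for all $s$. The family $(E^\delta(s;\Pi)/(1-\delta))_s$ is itself $\delta$-self-generating.
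\end{lem}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

The hypothesis of the theorem refers to the following set, defined by HSTV. For $\lambda\in\R^N\setminus\{0\}$, let $k(\lambda)$ be the supremum of $\lambda\cdot g$ over all $g\in\R^N$ and $(x_s)_{s\in S}$ such that $x_s$ enforces $g$ at $s$ under $\Pi$ for every $s$, and
\begin{equation}
\label{eq:cycle}
\lambda\cdot\sum_{s\in T}x_s(\xi(s),\psi(s))\le0
\end{equation}
for every $T\subseteq S$, permutation $\xi$ of $T$, and map $\psi:T\to Y$. Set
\[
\mathcal H(\Pi)=\{v\in\R^N:\lambda\cdot v\le k(\lambda)\text{ for all }\lambda\ne0\}.
\]
This set is convex, so it has dimension $N$ exactly when it has an interior point. Subtracting a vector $v$ from $u$ translates $\mathcal H(\Pi)$ and every $E^\delta(s;\Pi)$ by $-v$.

The second half of the theorem uses one more condition.

\begin{assumption}
\label{ass:1}
For all $s,s'\in S$, the Hausdorff distance between $E^\delta(s;\Pi)$ and $E^\delta(s';\Pi)$ tends to $0$ as $\delta\to1$.
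\end{assumption}

\subsection{Main Result}

\begin{thm}[\citealp{KO2025}]
\label{thm:main}
Let $\Pi$ be a weighted garbling of $\Pi'$, and let $\dim\mathcal H(\Pi)=N$. Then the following limits exist and satisfy
\[
\lim_{\delta\to1}\bigcap_{s\in S}E^\delta(s;\Pi)\subseteq\lim_{\delta\to1}\bigcap_{s\in S}E^\delta(s;\Pi').
\]
If Assumption \ref{ass:1} holds for both structures, then also $\lim_{\delta\to1}E^\delta(s;\Pi)\subseteq\lim_{\delta\to1}E^\delta(s';\Pi')$ for all $s,s'\in S$.
\end{thm}

We derive this from a statement about a single payoff vector. Its hypothesis is a relaxed form of self-generation, in which continuation payoffs may be drawn from convex hulls.

\begin{defn}
\label{def:robust}
A vector $v\in\R^N$ is \emph{robust} for $\Pi$ if there are $\beta\in(0,1)$ and bounded sets $V_s\subseteq\R^N$, with convex hulls $C_s$, such that the following hold for every $s$ in the game with stage payoffs $u-v$:
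\begin{enumerate}[label=(\alph*)]
\item $0$ is an interior point of $C_s$;
\item every point of $V_s$ is enforced at $s$ under $\Pi$ by $\beta z$, for some $z$ with $z(t,y)\in C_t$ for all $(t,y)$.
\end{enumerate}
\end{defn}

\begin{thm}
\label{thm:reserve}
If $v$ is robust for $\Pi$ and $\Pi$ is a weighted garbling of $\Pi'$, then $v\in F^\delta(\Pi')$ for all $\delta$ close enough to $1$.
\end{thm}

The idea is to write each promised payoff as a balance $c\in V_s$ plus a reserve that holds $M$ units of some $\ell_t\in C_t$ for each state $t$. Players take the actions that enforce $c$. When $(t',y')$ occurs, the balance is reset to $\beta\ell_{t'}$, and in each account $t$ some units of $\ell_t$ are exchanged for the continuation payoffs $z(t,y)$. The reset and the units given up cancel in expectation, whatever the players do.

\begin{proof}
Subtract $v$ from $u$, so that $v=0$. Let
\[
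M=\max\{N,\overline\gamma\},\qquad C=\sum_{t\in S}C_t,\qquad W_s=C_s+MC.
\]
Since $C$ is bounded and $0$ is interior to each $C_t$, every $\delta\in(\beta,1)$ close enough to $1$ satisfies
\begin{equation}
\label{eq:patience}
(1-\delta)MC\subseteq(\delta-\beta)C_t\qquad\text{for all }t.
\end{equation}
Fix such a $\delta$. Each $W_s$ is bounded and contains $0$, so by Lemma \ref{lem:APS} it suffices to show that $(W_s)_s$ is $\delta$-self-generating under $\Pi'$.

By Carath\'eodory's theorem, a point of $(M+1)C_s$ is a nonnegative combination of $N+1$ points of $V_s$ with coefficients summing to $M+1\ge N+1$. One coefficient is at least $1$, so $C_s+MC_s=V_s+MC_s$. Hence any $w\in W_s$ can be written as
\[
w=c+M\sum_t\ell_t,\qquad c\in V_s,\quad\ell_t\in C_t.
\]
Let $\beta z$ enforce $c$ at $s$ as in (b), and define
\begin{equation}
\label{eq:reserve}
x'(t',y')=\beta\ell_{t'}+\sum_t\Big[M\ell_t+\beta\sum_y m_s(t,y|t',y')\big(z(t,y)-\ell_t\big)\Big].
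\end{equation}
By \eqref{eq:WG}, and because $p$ and $p'$ have the same marginal $q$, for every $a\in A$,
\begin{align*}
\sum_{t',y'}p'(t',y'|s,a)x'(t',y')
&=\beta\sum_tq(t|s,a)\ell_t+M\sum_t\ell_t+\beta\sum_{t,y}p(t,y|s,a)\big(z(t,y)-\ell_t\big)\\
&=M\sum_t\ell_t+\sum_{t,y}p(t,y|s,a)\,\beta z(t,y).
\end{align*}
Thus $x'$ enforces $c+M\sum_t\ell_t=w$ at $s$ under $\Pi'$.

The bracket in \eqref{eq:reserve} combines points of $C_t$ with coefficients that sum to $M$. They are nonnegative because $\beta\sum_ym_s(t,y|t',y')\le\overline\gamma\le M$. So the bracket lies in $MC_t$, and \eqref{eq:patience} gives
\[
x'(t',y')\in\beta C_{t'}+MC=\beta C_{t'}+(1-\delta)MC+\delta MC\subseteq\delta C_{t'}+\delta MC=\delta W_{t'}.\qedhere
\]
\end{proof}

\subsection{Two Sources of Robust Payoffs}

Part (i) of the next lemma drives the comparison. Part (ii) is the only place where $\mathcal H(\Pi)$ is examined, and it serves only to supply $N+1$ affinely independent payoffs.

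\begin{lem}
\label{lem:robust}
A vector $v$ is robust for $\Pi$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item for some $\beta\in(0,1)$, $v$ is interior to $\co E^\beta(s;\Pi)$ for every $s$;
\item $v$ is interior to $\mathcal H(\Pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Again let $v=0$. For (i), take $V_s=E^\beta(s;\Pi)/(1-\beta)$ and apply Lemma \ref{lem:APS}.

For (ii), fix a unit vector $\lambda$. Since $k(\lambda)>0$, there is a feasible $(g,(x_s)_s)$ with $\lambda\cdot g>0$. Give weight $\lambda\cdot x_s(t,y)$ to an arc from $s$ to $t$ labeled $y$. By \eqref{eq:cycle}, deleting a simple cycle from a walk does not lower its weight. So the maximal weight $h(t)$ of a walk ending at $t$ is finite, and $h(s)+\lambda\cdot x_s(t,y)\le h(t)$. Put $\theta_s=h(s)\lambda$ and $\zeta_s(t,y)=x_s(t,y)-g+\theta_s-\theta_t$. Then, for every $s$,
\begin{equation}
\label{eq:potential}
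(t,y)\mapsto\theta_t+\zeta_s(t,y)\quad\text{enforces $\theta_s$ at $s$},
\end{equation}
and $\lambda\cdot\zeta_s(t,y)\le-\lambda\cdot g<0$. The same pair $(\theta,\zeta)$ satisfies $\mu\cdot\zeta_s(t,y)\le-\lambda\cdot g/2$ for all $\mu$ near $\lambda$, so finitely many pairs serve the whole unit sphere. Thus there are $K\ge\eta>0$ and, for each unit $\lambda$, a pair $(\theta^\lambda,\zeta^\lambda)$ that satisfies \eqref{eq:potential} and
\[
|\theta^\lambda_s|\le K,\qquad|\zeta^\lambda_s(t,y)|\le K,\qquad\lambda\cdot\zeta^\lambda_s(t,y)\le-\eta.
\]
With $\epsilon=\eta/K^2$, expanding the square gives $|\lambda+\epsilon\zeta^\lambda_s(t,y)|\le\kappa:=\sqrt{1-\eta^2/K^2}<1$.

Choose $\rho\in(\kappa,1)$, then $R\ge1/\epsilon$ so large that $\kappa R+K<\rho(R-K)$, and set
\[
V_s=\{R\lambda+\theta^\lambda_s:|\lambda|=1\}.
\]
In every unit direction $\lambda$ we have $\lambda\cdot(R\lambda+\theta^\lambda_s)\ge R-K$. By separation, $C_s=\co V_s$ contains the open ball of radius $R-K$ around $0$, which gives (a). By \eqref{eq:potential}, the point $R\lambda+\theta^\lambda_s$ is enforced at $s$ by
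\[
R\lambda+\theta^\lambda_t+\zeta^\lambda_s(t,y)=(1-\tau)\big[R\lambda+\theta^\lambda_t\big]+\tau\big[R\big(\lambda+\epsilon\zeta^\lambda_s(t,y)\big)+\theta^\lambda_t\big],
\]
where $\tau=1/(\epsilon R)\in(0,1]$. The first bracket lies in $C_t$. The second has norm at most $\kappa R+K<\rho(R-K)$, so it lies in $\rho C_t$. Hence (b) holds with $\beta=1-\tau+\tau\rho$.
\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $N+1$ affinely independent interior points of $\mathcal H(\Pi)$. By Lemma \ref{lem:robust}(ii) and Theorem \ref{thm:reserve}, they belong to both $F^\delta(\Pi)$ and $F^\delta(\Pi')$ for all $\delta$ near $1$. So there is a fixed open ball $B$, with center $b$, contained in $\co E^\delta(s;\Pi)$ and $\co E^\delta(s;\Pi')$ for all $s$ and all $\delta$ near $1$.

Let $L(\Pi)$ be the closure of the set of vectors that lie in $F^\delta(\Pi)$ for all $\delta$ near $1$. Let $U(\Pi)$ be the set of $v$ for which there are $\delta_n\to1$ and $v_{n,s}\in E^{\delta_n}(s;\Pi)$ with $v_{n,s}\to v$ for every $s$. We claim that
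\begin{equation}
\label{eq:UL}
U(\Pi_1)\subseteq L(\Pi_2)\qquad\text{for }(\Pi_1,\Pi_2)=(\Pi,\Pi),\ (\Pi',\Pi'),\ (\Pi,\Pi').
\end{equation}
Let $v\in U(\Pi_1)$ and $\tau\in(0,1)$. For large $n$, the set $\co E^{\delta_n}(s;\Pi_1)$ contains the ball $(1-\tau)v_{n,s}+\tau B$, whose radius is fixed and whose center tends to $v_\tau=(1-\tau)v+\tau b$. So, for some $n$, the point $v_\tau$ is interior to $\co E^{\delta_n}(s;\Pi_1)$ for every $s$. By Lemma \ref{lem:robust}(i) and Theorem \ref{thm:reserve}, $v_\tau\in L(\Pi_2)$. Letting $\tau\to0$ proves \eqref{eq:UL}.

For either monitoring structure, the definitions and \eqref{eq:UL} give
\[
L\subseteq\liminf_{\delta\to1}F^\delta\subseteq\limsup_{\delta\to1}F^\delta\subseteq U\subseteq L.
\]
Hence $F^\delta$ converges to $L=U$.\footnote{The lower and upper limits are the sets of $v$ whose distance to $F^\delta$ has, respectively, limit $0$ and lower limit $0$. Both are closed. The sets $F^\delta$ are nonempty for $\delta$ near $1$ and lie in the compact set $\co u(A\times S)$, so equality of the two limits is convergence in Hausdorff distance.} Under Assumption \ref{ass:1}, the same chain holds with $E^\delta(s)$ in place of $F^\delta$, so $E^\delta(s)$ converges to $L$ for every $s$. Finally, the third case of \eqref{eq:UL} gives $L(\Pi)=U(\Pi)\subseteq L(\Pi')$, which proves both inclusions.
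\end{proof}

\subsection{Example: How Much Patience Is Needed}

Condition \eqref{eq:patience} is explicit. Suppose that the ball of radius $r>0$ around $v$ lies in $\co E^\beta(s;\Pi)$ for every $s$, and let $D$ be the diameter of $u(A\times S)$. The sets $C_s$ of Lemma \ref{lem:robust}(i) then lie between the balls of radii $r/(1-\beta)$ and $D/(1-\beta)$ around $0$. So \eqref{eq:patience} holds if $(1-\delta)M|S|D\le(\delta-\beta)r$, and therefore
\[
v\in F^\delta(\Pi')\qquad\text{whenever}\qquad1-\delta\le\frac{1-\beta}{1+M|S|D/r}.
\]

In a repeated game, $C=C_s$, and \eqref{eq:patience} holds as soon as $0\in C$ and $(1-\delta)M\le\delta-\beta$. The proof of Theorem \ref{thm:reserve} then needs no interior point, and it gives
\[
\co E^\beta(\Pi)\subseteq E^\delta(\Pi')\qquad\text{whenever}\qquad1-\delta\le\frac{1-\beta}{1+\max\{N,\overline\gamma\}}.
\]

\section{Conclusion}
\label{sec:5}

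The limit monotonicity theorem of Kim and Obara follows from one self-generating family, obtained by adding to the payoff set of the current state a multiple of the sum of the payoff sets of all states. The argument does not require a characterization of the limit sets. It also does not address their results on scores, strict improvements, or different transition laws. The last of these is a natural next step, since the cancellation behind \eqref{eq:reserve} relies on the two games having the same transition law.

\appendix
\section{Appendix: Proof of Lemma \ref{lem:APS}}
\label{app}

\begin{proof}
Start at $s$ with the promise $w\in W_s$. In each period, pick an $x$ that enforces the current promise as in the definition of self-generation, play the corresponding Nash equilibrium, and after $(t,y)$ promise $x(t,y)/\delta\in W_t$. This defines a public strategy profile. By induction on $n$, player $i$'s expected discounted payoff over the first $n$ periods, plus $\delta^n$ times her expected promise after those periods, equals $w_i$ under this profile. It is at most $w_i$ under any deviation by $i$. Promises are bounded, so letting $n\to\infty$ shows that the profile is a Nash equilibrium with total payoff $w$. The same argument applies after every public history, so the profile is a PPE.

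For the second claim, take a PPE from $s$, and let $x(t,y)$ be $\delta$ times its total continuation payoff after $(t,y)$. Continuation play is a PPE from $t$, and no deviation in the first period alone is profitable. Hence $x(t,y)\in\delta E^\delta(t;\Pi)/(1-\delta)$, and $x$ enforces the total payoff of the PPE at $s$.
\end{proof}

\singlespacing
\end{document}
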